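\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}{Assumption}

\title{Uniform convergence and cutoff for the Fleming-Viot process with hard killing, at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Fleming-Viot system of $N$ overdamped Langevin diffusions killed at the boundary of a bounded domain. For every potential and every temperature, with no metastability assumption, we prove that it converges to equilibrium in total variation at an exponential rate bounded below uniformly in $N$. The rate we obtain tends to the gap $\gamma$ between the first two Dirichlet eigenvalues, and the prefactor is of order $\sqrt N$. Both are sharp: the process has a cutoff at time $\ln N/(2\gamma)$, with a window of order one.
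\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a bounded domain, $U$ a potential and $\varepsilon>0$ a temperature. We consider the diffusion
\begin{equation}\label{eq:sde}
\dd X_t=-\nabla U(X_t)\,\dd t+\sqrt{2\varepsilon}\,\dd B_t,
\end{equation}
killed at its exit time $\tau$ from $D$. Its semigroup and its law conditioned on survival are
\[
Q_tf(x)=\E_x\big(f(X_t)\1_{t<\tau}\big),\qquad \Phi_t(\mu)=\frac{\mu Q_t}{\mu Q_t1}.
\]
As $t\to\infty$, $\Phi_t(\mu)$ converges to the quasi-stationary distribution (QSD), denoted by $\nu$.

The Fleming-Viot (FV) process is the standard particle method for sampling $\nu$. It consists of $N$ copies of \eqref{eq:sde}, each of which jumps onto one of the others whenever it is killed. Its empirical measure approximates $\Phi_t$ when $N$ is large, so it is natural to ask whether the system relaxes to its own equilibrium at a speed that does not deteriorate with $N$. Journel and Monmarch\'e \cite{JM} proved this when $D$ is metastable and $\varepsilon$ is small, and they left open the case of a general temperature.

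We give a positive answer for every $U$ and every $\varepsilon$ (Theorem~\ref{thm:main}), and we determine the mixing time up to an additive constant (Theorem~\ref{thm:cutoff}).

These results are stated in Section~\ref{sec:results} and compared with earlier work in Section~\ref{sec:related}. Section~\ref{sec:prelim} contains the preliminary estimates, and Section~\ref{sec:proofs} the proofs of the theorems. One lemma, on the way the system forgets the labels of its particles, is postponed to Section~\ref{sec:labels}.

\subsection{Main results}\label{sec:results}

The following is our only hypothesis, and it is in force throughout.

\begin{assu}
The set $D$ is open, bounded and connected, with $\mathcal C^2$ boundary. The function $U$ is smooth in a neighborhood of $\overline D$, and $\varepsilon>0$.
\end{assu}

Let $\cL=\varepsilon\Delta-\nabla U\cdot\nabla$, let $0<\lambda_1<\lambda_2\leqslant\cdots$ be the Dirichlet eigenvalues of $-\cL$ in $D$, and set
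\[
\gamma=\lambda_2-\lambda_1 .
\]
We write $h$ for the positive eigenfunction associated with $\lambda_1$, normalized by $\max h=1$.

For $N\geqslant2$, the FV process $\bX_t=(X^1_t,\dots,X^N_t)$ is defined as follows. The particles follow \eqref{eq:sde} independently until one of them, say with label $k\in[N]=\{1,\dots,N\}$, reaches $\partial D$. We say that $k$ \emph{dies}. A \emph{target} is then drawn uniformly in $[N]\setminus\{k\}$, particle $k$ is moved to the position of the target, and the procedure starts again. The death times do not accumulate \cite[Theorem 2.1]{V11}, so this defines a Markov semigroup $P_t=P_t^N$ on $D^N$. We write
\[
\pi(\bx)=\frac1N\sum_{k=1}^N\delta_{x_k},\qquad \pi_t=\pi(\bX_t).
\]
For a law $\mu$ on $D^N$, $\mu^k$ is the law of the first $k$ coordinates. The total variation norm is $\|\mu\|_{TV}=\sup_{|f|\leqslant1}\mu(f)$.

\begin{thm}\label{thm:main}
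There exist $c,C>0$, depending only on $(D,U,\varepsilon)$, such that, with
\[
\gamma_N=\max\Big(c,\ \gamma-\frac{C}{\ln N}\Big),
\]
the following holds for all $N\geqslant2$ and $t\geqslant0$.
\begin{enumerate}
\item For all probability measures $\mu,\mu'$ on $D^N$,
\[
\|\mu P_t-\mu'P_t\|_{TV}\leqslant C\sqrt N\,e^{-\gamma_Nt}.
\]
\item The process has a unique invariant law $\nu^N$, and this law is exchangeable.
\item If $\mu$ and $\mu'$ are exchangeable, then for all $k\in[N]$,
\[
\|(\mu P_t)^k-(\mu'P_t)^k\|_{TV}\leqslant C\min(k,\sqrt N)\,e^{-\gamma_Nt}.
\]
\end{enumerate}
\end{thm}

Our second result shows that the first bound is sharp. Let
\[
d_N(t)=\frac12\sup_{\bx\in D^N}\|\delta_\bx P_t-\nu^N\|_{TV}\in[0,1],\qquad t_{\rm mix}=\frac{\ln N}{2\gamma}.
\]

\begin{thm}\label{thm:cutoff}
There exists $C>0$ such that, for all $N\geqslant2$,
\[
d_N(t_{\rm mix}+s)\leqslant Ce^{-\gamma_Ns}\quad(s\geqslant0),\qquad
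d_N(t_{\rm mix}-s)\geqslant1-Ce^{-\gamma s}\quad(0\leqslant s\leqslant t_{\rm mix}).
\]
\end{thm}

The lower bound relies on a uniform in time propagation of chaos estimate. Bounds of this order are already known \cite{CHV}. We include a short proof of the form we need.

\begin{prop}\label{prop:chaos}
There exists $C>0$ such that, for all $N\geqslant2$, $\bx\in D^N$, $t\geqslant0$ and $|f|\leqslant1$,
\[
\E_\bx\big|\pi_t(f)-\Phi_t(\pi_0)(f)\big|\leqslant\frac C{\sqrt N}\Big(1+\frac{e^{-\gamma t}}{\pi_0(h)}\Big),
\qquad
\int\big|\pi(\mathbf y)(f)-\nu(f)\big|\,\nu^N(\dd\mathbf y)\leqslant\frac C{\sqrt N}.
\]
\end{prop}

Theorem 1 of \cite{JM} has the same three points as Theorem~\ref{thm:main}, with prefactors $N$ and $k$ and a rate of order $e^{-a/\varepsilon}$, where $a$ exceeds the critical height of $U$. It assumes that $U$ on $\partial D$ is higher than this critical height, that $\nabla U$ points outwards on $\partial D$, that a uniform estimate on exit times holds, and that $\varepsilon$ is small. None of these conditions is needed here. Moreover, by Theorem~\ref{thm:cutoff}, one can neither replace $\sqrt N$ by $o(\sqrt N)$ nor $\gamma$ by a larger number in the first point.

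Our constants depend on $\varepsilon$ in a way that we do not track, whereas those of \cite{JM} are uniform as $\varepsilon\to0$ under their assumptions. We do not recover that uniformity. We also do not know whether the correction $C/\ln N$ can be removed, or whether $\min(k,\sqrt N)$ can be lowered to $\sqrt k$.

\subsection{Related works}\label{sec:related}

For Brownian particles in a bounded domain, the mean-field limit and the existence of an equilibrium go back to Burdzy, Ho\l yst and March \cite{BHM}. Non-explosion and exponential ergodicity at fixed $N$ are proved for diffusions in \cite{V11,GK}. Rates independent of $N$ were obtained by coupling in \cite{CT} for discrete spaces, in \cite{JMsoft} for soft killing and in \cite{JM} for hard killing. These three results are perturbative: the mixing of one particle has to dominate the interaction.

More is known about the empirical measure. On finite time intervals, its error is of order $N^{-1/2}$ \cite{V14} and satisfies a central limit theorem \cite{CDGR}. Uniform in time bounds originate in the theory of Feynman-Kac models \cite{DMG}; see \cite{JR} for soft killing. For hard killing, the uniform rate $N^{-\eta}$ of \cite[Theorem 2]{JM} was improved to $N^{-1/2}$, without metastability, by Cox, Horton and Villemonais \cite{CHV}. For Brownian particles, Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} recently proved a uniform weak error of order $1/N$. These estimates concern the distance to the mean-field limit. They do not control the distance between the law of the system and $\nu^N$.

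The closest non-perturbative result we know is due to Karjalainen, Lee, Singh and Vihola \cite{KLSV}. They show that a discrete-time particle filter with strongly mixing kernels forgets its initial state in $O(\ln N)$ steps, with an exponential rate of order $1/\ln N$. Their proof tensorizes the Hellinger distance, using that all particles are redrawn independently at each step, a feature the FV process does not have. Cutoff is known for some neutral Moran models \cite{Cor} and for density-dependent chains in finite dimension \cite{BBL}. To our knowledge, it had not been established for FV processes of killed diffusions.

As in \cite{CT,JM}, we follow the discrepancies between two systems, and we set aside configurations concentrated near $\partial D$. The difference is that we never try to merge the discrepancies. We also use several classical tools: the martingale of \cite{V14,CDGR}, path coupling \cite{BD}, Doeblin splitting, Hoeffding's projection of symmetric functions, and the Margulis-Russo formula \cite{OD}.

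\section{Preliminary results}\label{sec:prelim}

The idea of the proof is the following. Changing the initial position of one particle affects a cluster of labels, whose size grows like $e^{\lambda_1t}$. A typical member of the cluster remembers the change only to order $e^{-\lambda_2t}$. A symmetric function cannot tell the cluster from the many particles that have had no recent interaction, and this makes the contributions of the members additive. The total effect is therefore of order $e^{\lambda_1t}e^{-\lambda_2t}=e^{-\gamma t}$.

From now on, $c$ and $C$ denote positive constants depending only on $(D,U,\varepsilon)$, whose values may change. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $\ell$, its complement has probability at most $C_\ell N^{-\ell}$, uniformly in the initial configuration and in the times and sets of labels involved. By the Burkholder-Davis-Gundy (BDG) inequality, for any $\alpha>0$, a martingale whose quadratic variation is bounded by a deterministic $v$ stays within $N^\alpha\sqrt v$ of its initial value w.o.p.

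To identify martingales, we use It\^o's formula between deaths, and we replace the jump at each death by its conditional mean given the past. This replacement changes the process by a local martingale.

\subsection{The killed diffusion}

Let $m$ be the multiple of $e^{-U/\varepsilon}\dd x$ on $D$ such that $m(h^2)=1$. Then $Q_t$ has a symmetric kernel $q_t$ with respect to $m$, and $\nu=hm/m(h)$. We use two classical facts. First, by elliptic regularity and Hopf's lemma \cite{GT}, $h\in\mathcal C^1(\overline D)$, and $h=0$, $\nabla h\neq0$ on $\partial D$. Second, with $p=1+d/2$,
\begin{equation}\label{eq:IU}
q_t(x,y)\leqslant Ct^{-p}h(x)h(y),\qquad 0<t\leqslant1.
\end{equation}
For the Laplacian, this is the intrinsic ultracontractivity bound of \cite{DS} and \cite[Section 4.6]{Dav}. It carries over to $\cL$, which is conjugate to $\varepsilon\Delta$ plus a bounded potential, since both ground states are comparable to the distance to $\partial D$.

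\begin{lem}\label{lem:killed}
For every probability measure $\mu$ on $D$,
\begin{gather}
e^{-\lambda_1t}h\leqslant Q_t1\leqslant Ce^{-\lambda_1t}\quad(t\geqslant0),\label{eq:surv}\\
\Phi_t(\mu)\leqslant Ct^{-p}\nu\quad(0<t\leqslant1),\qquad
\Big|\frac{\dd\Phi_t(\mu)}{\dd\nu}-1\Big|\leqslant Ce^{-\gamma t}\quad(t\geqslant1).\label{eq:cond}
\end{gather}
\end{lem}

\begin{proof}
We have $Q_t1\geqslant Q_th=e^{-\lambda_1t}h$. With \eqref{eq:IU}, this gives the first part of \eqref{eq:cond}. For $t\geqslant1$, the spectral expansion and the Cauchy-Schwarz inequality give
\[
|q_t(x,y)-e^{-\lambda_1t}h(x)h(y)|\leqslant e^{-\lambda_2(t-1)}\sqrt{q_1(x,x)q_1(y,y)}\leqslant Ce^{-\lambda_2t}h(x)h(y).
\]
The remaining bounds follow by integration.
\end{proof}

We fix once and for all $t_0\geqslant1$ such that $\Phi_t(\mu)\geqslant\nu/2$ for all $\mu$ and all $t\geqslant t_0$. We also set
\[
\delta=\frac1{8+6p},\qquad T_N=\frac{\delta}{2\lambda_2}\ln N,\qquad\text{so that}\quad e^{\lambda_2T_N}=N^{\delta/2}.
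\]
Unless otherwise stated, $N$ is large enough.

\subsection{Particles near the boundary}

Let $J_t$ be the number of deaths up to time $t$, and let $\omega_t=(1-1/N)^{J_t}$. The next lemma comes from \cite{V14,CDGR}. We recall its proof, since the computation will be used again.

\begin{lem}\label{lem:mart}
For all $N\geqslant2$, $T>0$ and bounded $f$, the process $M_t=\omega_t\pi_t(Q_{T-t}f)$ is a martingale on $[0,T]$, and $\E\sup_t|M_t-M_0|^2\leqslant8\|f\|_\infty^2/N$.
\end{lem}

\begin{proof}
Let $f_t=Q_{T-t}f$, which vanishes on $\partial D$. Between deaths, $\pi_t(f_t)$ is a local martingale. At a death, it is multiplied on average by $N/(N-1)$, which the factor $\omega_t$ compensates exactly. The jump of $M$ at the $n$-th death has conditional variance at most $(1-1/N)^{2n}\|f\|_\infty^2/N^2$, and these terms add up to at most $\|f\|_\infty^2/N$.

The bracket of the continuous part is at most $I_T/N$, where $I_t=\int_0^t\omega_s\pi_s(2\varepsilon|\nabla f_s|^2)\dd s$. The same computation applied to $f_t^2$ shows that $\omega_t\pi_t(f_t^2)-I_t$ is a local martingale, so $\E I_T\leqslant\|f\|_\infty^2$. We conclude with Doob's inequality.
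\end{proof}

The function $2\varepsilon|\nabla h|^2+h^2$ has a positive minimum $a\leqslant1$ on $\overline D$. Hence, with $b=2\lambda_1+1$,
\begin{equation}\label{eq:lyap}
\cL(h^2)=2\varepsilon|\nabla h|^2-2\lambda_1h^2\geqslant a-bh^2 .
\end{equation}
We define $\kappa$ and the set of good configurations by
\[
4\kappa=\frac ab(1-e^{-b}),\qquad \cK=\{\bx\in D^N:\ \pi(\bx)(h^2)\geqslant\kappa\}.
\]

\begin{lem}\label{lem:bulk}
\begin{enumerate}
\item For $\bx\in D^N$, $B\subset[N]$ and $t\geqslant1$, w.o.p.\ $\sum_{k\in B}h^2(X^k_t)\geqslant4\kappa|B|-N^{2/3}$. In particular, $\pi_t(h^2)\geqslant3\kappa$ w.o.p.
\item For $\bx\in\cK$, w.o.p., for all $t\leqslant T_N+1$,
\begin{equation}\label{eq:good}
\pi_t(h^2)\geqslant\frac\kappa2\qquad\text{and}\qquad\omega_t\geqslant\frac\kappa2e^{-\lambda_1t}.
\end{equation}
\item For all $N\geqslant2$ and $\bx\in D^N$, $\delta_\bx P_{t_0+1}\geqslant c^N\nu^{\otimes N}$.
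\end{enumerate}
\end{lem}

\begin{proof}
Let $V_t=\sum_{k\in B}h^2(X_t^k)$. Deaths can only increase $V$. So, by \eqref{eq:lyap},
\[
V_t\geqslant e^{-bt}V_0+\frac ab(1-e^{-bt})|B|-2\sup_{s\leqslant t}|M_s|,
\]
where $M$ is a continuous martingale with $M_0=0$ and $\langle M\rangle_t\leqslant CNt$. The last term is at most $N^{2/3}$ up to time $T_N+1$, w.o.p. This proves point 1 for $t=1$, hence for $t\geqslant1$ by the Markov property. It also proves the first bound in \eqref{eq:good}, since $a/b\geqslant\kappa$.

By Lemma~\ref{lem:mart}, $Z_t=e^{\lambda_1t}\omega_t\pi_t(h)$ is a martingale. Since $\nabla h$ is bounded and the $n$-th jump is at most $e^{\lambda_1t}(1-1/N)^n/N$, its quadratic variation at time $T_N+1$ is at most $CN^{\delta-1}\ln N$. As $Z_0\geqslant\kappa$, we get that w.o.p.\ $Z_t\geqslant\kappa/2$ on $[0,T_N+1]$. Since $h\leqslant1$, this gives the second bound in \eqref{eq:good}.

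Finally, the function $v_s=e^{-bs}h^2+\frac ab(1-e^{-bs})$ is minimal on $\partial D$ and satisfies $\cL v_s\geqslant\partial_sv_s$. Thus $\prod_kv_{1-t}(X_t^k)$ is a submartingale on $[0,1]$, and $\E\prod_kh^2(X^k_1)\geqslant(4\kappa)^N$. Keeping only the trajectories with no death, we also have
\[
\delta_{\mathbf y}P_{t_0}\geqslant\bigotimes_k\delta_{y_k}Q_{t_0}\geqslant\prod_k\Big(\tfrac12e^{-\lambda_1t_0}h^2(y_k)\Big)\,\nu^{\otimes N}.
\]
Point 3 follows.
\end{proof}

\subsection{The cluster}\label{sec:cluster}

Let $S_0\subset[N]$ have at most two elements, and let $\bx,\bx'$ agree outside $S_0$. When $S_0\neq\emptyset$, we assume that $\bx,\bx'\in\cK$. We construct FV processes $\bX$ and $\bX'$, started from $\bx$ and $\bx'$, which agree outside an increasing set of labels $S_t$, called the \emph{cluster}.

We first construct the \emph{outside process} $(S_t,(X_t^k)_{k\notin S_t})$. The outside particles follow \eqref{eq:sde} independently. When one of them dies, it chooses each of the other outside particles as its target with probability $1/(N-1)$. With the remaining probability $|S_{t-}|/(N-1)$, its label \emph{joins} the cluster, and it stays there forever. This process is autonomous. We denote by $\cO$ the $\sigma$-field generated by its whole trajectory.

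Given $\cO$, we construct the cluster particles of $\bX$ with fresh randomness. They follow \eqref{eq:sde} independently. A label that joins is placed on a uniformly chosen member of $S_{t-}$. A cluster particle that dies chooses its target uniformly among the $N-1$ other labels. The cluster particles of $\bX'$ are constructed in the same way, independently of those of $\bX$ given $\cO$.

Both $\bX$ and $\bX'$ are FV processes in the joint filtration $(\mathcal F_t)$. Almost surely, no two deaths are simultaneous, a death of an outside particle being counted once. We call \emph{cluster event} a joining, or the death of a cluster particle in either system. We let $K_t$ be $|S_0|$ plus the number of cluster events up to time $t$, so that $|S_t|\leqslant K_t$. Let $\zeta$ be the first time at which \eqref{eq:good} fails for one of the two systems.

\begin{lem}\label{lem:size}
Suppose that $S_0\neq\emptyset$. For $T\leqslant T_N+1$ and $\ell\geqslant1$,
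\[
\E|S_T|\leqslant Ce^{\lambda_1T},\qquad \|K_{T\wedge\zeta}\|_{L^\ell}\leqslant C_\ell(1+T)e^{\lambda_1T},
\]
and the expected number of deaths of any given label up to time $T\wedge\zeta$ is at most $C(1+T)$. Moreover, w.o.p., $\zeta>T_N+1$ and $K_{T_N+1}\leqslant N^\delta$.
\end{lem}

\begin{proof}
That $\zeta>T_N+1$ w.o.p.\ is Lemma~\ref{lem:bulk}. Let $\ell\geqslant2$ be an integer. At an outside death, the product $|S|(|S|+1)\cdots(|S|+\ell-1)$ is multiplied on average by $1+\ell/(N-1)\leqslant(1-1/N)^{-\ell}$. Multiplied by $\omega_t^\ell$, it is therefore a supermartingale. Since $\omega_{T\wedge\zeta}\geqslant\frac\kappa4e^{-\lambda_1T}$, we get
\[
\big\||S_{T\wedge\zeta}|\big\|_{L^\ell}\leqslant C_\ell e^{\lambda_1T}.
\]
The bound on $\E|S_T|$ follows, because $|S_T|\leqslant N$.

Let $J^S_t$ count the deaths of cluster particles in $\bX$, and consider $\sum_{k\in S_t}h(X^k_t)\in[0,|S_t|]$. Its drift is at least $-\lambda_1|S_t|$, and joinings increase it. Up to time $\zeta$, each death counted by $J^S$ increases it by at least $\kappa/2$ on average. Hence, for $t\leqslant\zeta$,
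\[
\frac\kappa2J^S_t\leqslant(1+\lambda_1t)|S_t|+|M_t|,\qquad [M]_t\leqslant Ct|S_t|+J^S_t,
\]
for a local martingale $M$ started at $0$. Stop also when $J^S$ reaches $n$, and let $y$ be the $L^\ell$ norm of the stopped value of $J^S$. The BDG inequality gives $y\leqslant C_\ell(1+T)e^{\lambda_1T}+C_\ell\sqrt y$. Letting $n\to\infty$ and arguing likewise for $\bX'$, we obtain the bound on $K_{T\wedge\zeta}$.

The same decomposition of $h(X^k_t)$ bounds the expected number of deaths of $k$. The last claim follows from Markov's inequality, since $e^{\lambda_1T_N}\leqslant N^{\delta/2}$.
\end{proof}

\subsection{Hiding the cluster}

A label is \emph{quiet} on a time interval if, during that interval, it neither dies nor is chosen as a target, in either system. For $r\geqslant t_0+1$, let $A_r$ be the set of labels outside $S_r$ that are quiet on $(r-t_0,r]$.

\begin{lem}\label{lem:quiet}
There exists $c_0\in(0,1)$ with the following property. Fix $\eta>0$. For $r\in[t_0+1,T_N+1]$ and $B\subset[N]$ with $|B|\geqslant\eta N$, w.o.p.\ $|A_r\cap B|\geqslant c_0|B|$.
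\end{lem}

\begin{proof}
Let $s=r-t_0$, and let $J^*_t$ count all the deaths of the coupled system in $(s,t]$. Both systems are in $\cK$ at time $s$ w.o.p. By the Markov property and \eqref{eq:good}, $J_r^*<C_0N$ w.o.p., for some constant $C_0$.

Let $\Theta_t$ be the sum of $h(X_t^k)$ over the labels $k\in B\setminus S_s$ that are quiet on $(s,t]$. At any death, each of these labels, other than the dying one, is the target with probability $1/(N-1)$, and the dying one contributes $0$ to $\Theta_{t-}$. So
\[
e^{\lambda_1(t-s)}\Big(1-\frac1{N-1}\Big)^{-J_t^*}\Theta_t
\]
is a local martingale. Stopped at time $r$, or when $J^*$ reaches $C_0N$, it has quadratic variation at most $CN$. Hence $C\Theta_r\geqslant\Theta_s-N^{2/3}$ w.o.p. By Lemmas~\ref{lem:bulk} and~\ref{lem:size}, $\Theta_s\geqslant4\kappa|B|-N^{2/3}-N^\delta$ w.o.p. We conclude since $|A_r\cap B|\geqslant\Theta_r$.
\end{proof}

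Fix $r\geqslant t_0+1$ and $\rho\in(0,1]$, and set
\[
E_{r,\rho}=\{K_r=K_{r-\rho}\}.
\]
On this event, all the cluster labels are quiet on $(r-\rho,r]$. Let $\cG=\cG_{r,\rho}$ be the $\sigma$-field generated by the whole history up to time $r$ (times and labels of deaths, targets, and paths), with two kinds of path segments erased:
\begin{itemize}
\item those of the labels of $A_r$ on $(r-t_0,r]$;
\item on $E_{r,\rho}$, those of the labels of $S_r$ on $(r-\rho,r]$, in both systems.
\end{itemize}
For a function $F$ on $D^N$ and $I\subset[N]$, we write $\nu_IF$ for the function obtained by integrating the coordinates in $I$ against $\nu^{\otimes I}$, and $\nu_k=\nu_{\{k\}}$.

\begin{lem}\label{lem:hide}
On $E_{r,\rho}$, the following holds for $\bX$, and likewise for $\bX'$.
\begin{enumerate}
\item Given $\cG$, the variables $X_r^k$, $k\in A_r\cup S_r$, are independent. The law of $X^k_r$ is $\Phi_{t_0}(\delta_{X^k_{r-t_0}})$ for $k\in A_r$, and $\Phi_\rho(\delta_{X^k_{r-\rho}})$ for $k\in S_r$.
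\item Let $k\in S_r$, $B\subset A_r$ and $F:D^N\to[-1,1]$ be $\cG$-measurable. If $F$ is invariant under permutations of $B\cup\{k\}$, then
\[
\big|\E\big(F(\bX_r)-\nu_kF(\bX_r)\,\big|\,\cG\big)\big|\leqslant\frac{C\rho^{-p/2}}{\sqrt{1+|B|}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix the values $A$ and $S$ of $A_r$ and $S_r$. Consider the auxiliary system in which the particles of $A$ are removed at time $r-t_0$ and those of $S$ at time $r-\rho$, stopped as soon as a removed label is drawn as a target. Given this system, continue the removed particles as independent diffusions. The event $E_{r,\rho}\cap\{A_r=A,S_r=S\}$ is the intersection of an event determined by the auxiliary system and of the survival of each removed particle until time $r$. On this event, the information in $\cG$ is that of the auxiliary system. This proves point 1.

For point 2, condition on $\cG$ and on the coordinates outside $B\cup\{k\}$. The law of each coordinate in $B$ is at least $\nu/2$. It can thus be sampled by tossing a fair coin and using $\nu$ in case of heads. Condition also on the coins and on the coordinates that got tails. We are left with a symmetric function $F$ of $n$ independent variables of law $\nu$ and of $X_r^k$. The latter has a density $\varphi\leqslant C\rho^{-p}$ with respect to $\nu$, by \eqref{eq:cond}. By symmetry, the difference to be estimated is
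\[
\int F(z_0,\dots,z_n)\,\frac1{n+1}\sum_{l=0}^n\big(\varphi(z_l)-1\big)\,\dd\nu^{\otimes(n+1)}.
\]
By the Cauchy-Schwarz inequality, it is at most $\sqrt{\|\varphi\|_\infty/(n+1)}$ in absolute value. Finally, $n$ is binomial with parameters $|B|$ and $1/2$, so $\E(n+1)^{-1}\leqslant2/(1+|B|)$.
\end{proof}

\subsection{The cluster given the outside process}

Suppose that $S_0\neq\emptyset$. Let $T\in[t_0+1,T_N]$ and $\rho=N^{-3\delta}$. The set of $r\in[T,T+1]$ for which $E_{r,\rho}$ fails has Lebesgue measure at most $\rho K_{T+1}$. By Lemma~\ref{lem:size}, we can therefore choose a deterministic $r\in[T,T+1]$ such that
\begin{equation}\label{eq:r}
\Pp(E_{r,\rho}^c)\leqslant CN^{-2\delta}.
\end{equation}
Set $\bar\mu=\Phi_r(\pi(\bx))$, and define the Markov kernels
\[
R_s(z,\cdot)=\delta_zQ_s+\big(1-Q_s1(z)\big)\bar\mu,
\]
with $R_s(z,\cdot)=\bar\mu$ for $z\in\partial D$. Since $R_r(z,\cdot)-\bar\mu=Q_r1(z)(\Phi_r(\delta_z)-\bar\mu)$, Lemma~\ref{lem:killed} gives
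\begin{equation}\label{eq:lambda2}
\Big|\frac{\dd R_r(z,\cdot)}{\dd\bar\mu}-1\Big|\leqslant Ce^{-\lambda_1r}e^{-\gamma r}=Ce^{-\lambda_2r},\qquad z\in D.
\end{equation}

\begin{lem}\label{lem:tag}
Let $g:D\to[-1,1]$ and $f:D^2\to[-1,1]$ be $\cO$-measurable random functions.
\begin{enumerate}
\item If $S_0=\{i\}$, then
\[
\E\,\bigg|\E\Big(\frac1{|S_r|}\sum_{k\in S_r}g(X_r^k)\,\Big|\,\cO\Big)-R_rg(x_i)\bigg|\leqslant CN^{-2\delta},
\]
and the same holds with $\bX'$ and $x_i'$.
\item If $S_0=\{i,j\}$, then $\E\big|\E\big(f(X_r^i,X_r^j)\,\big|\,\cO\big)-R_r^{\otimes2}f(x_i,x_j)\big|\leqslant CN^{-2\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Define
\[
\Xi=\int_D\ \sup_{s\leqslant r-\rho}\big|\omega_s\pi_s\big(q_{r-s}(\cdot,y)\big)-\pi(\bx)\big(q_r(\cdot,y)\big)\big|\,m(\dd y).
\]
Lemma~\ref{lem:mart}, applied to $q_\rho(\cdot,y)$, and \eqref{eq:IU} give $\E\,\Xi\leqslant C\rho^{-p}N^{-1/2}$. This remains true if $\omega_s$ and $\pi_s$ are those of $\bX'$, because $\|\pi(\bx)-\pi(\bx')\|_{TV}\leqslant4/N$. The rest of the argument is the same for the two systems.

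Suppose that a cluster particle $k$ dies at a time $s\leqslant r-\rho$. The conditional mean of the jump of $R_{r-s}(X^k_s,\cdot)$ is
\[
\frac N{N-1}\big(\pi_{s-}Q_{r-s}-(\pi_{s-}Q_{r-s}1)\,\bar\mu\big).
\]
Since $\pi(\bx)Q_r$ is a multiple of $\bar\mu$, this measure has total variation at most $4\Xi/\omega_{s-}$.

According to the case, let
\[
\Theta_t=\frac1{|S_t|}\sum_{k\in S_t}R_{r-t}g(X_t^k)\qquad\text{or}\qquad\Theta_t=R_{r-t}^{\otimes2}f(X_t^i,X_t^j).
\]
We work in the filtration $\mathcal F_t\vee\cO$. By construction, in this filtration the cluster particles are still driven by independent Brownian motions and still choose uniform targets. Between cluster events, $\Theta$ is a martingale. A joining does not change its conditional mean, because the newcomer copies a uniform member of the cluster. The death of a cluster particle at time $s$ changes its conditional mean by at most $4\Xi/\omega_{s-}$ if $s\leqslant r-\rho$, and by at most $2$ in any case.

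We stop at the first of the following times: $r$, $\zeta$, the time at which $K$ exceeds $N^\delta$, and the first cluster event after $r-\rho$. By then at most $N^\delta$ cluster particles have died, each time with $\omega_{s-}\geqslant\frac\kappa2e^{-\lambda_1r}$. Since $|\Theta|\leqslant1$, optional stopping gives
\[
\E\big|\E(\Theta_r|\cO)-\Theta_0\big|\leqslant CN^\delta e^{\lambda_1r}\,\E\,\Xi+4\,\Pp\big(E_{r,\rho}^c\cup\{\zeta\leqslant r\}\cup\{K_r>N^\delta\}\big).
\]
The first term is at most $CN^{(3/2+3p)\delta-1/2}\leqslant CN^{-2\delta}$, as $(4+3p)\delta=1/2$. The second is bounded using \eqref{eq:r} and Lemma~\ref{lem:size}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Long time convergence}

We first deal with symmetric functions on $D^N$, a class preserved by $P_t$. Two configurations are \emph{adjacent} if they differ in one coordinate. For a bounded function $G$, let $\Lip(G)$ be the supremum of $|G(\bx)-G(\bx')|$ over adjacent pairs, and let $L(G)$ be the same supremum restricted to pairs in $\cK$. With $\osc G=\sup G-\inf G$, we will show that $P_t$ contracts the seminorm
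\[
\|G\|_*=L(G)+N^{-2}\osc G .
\]
We begin with a regularization estimate, which is the source of the factor $\sqrt N$.

\begin{lem}\label{lem:smooth}
Let $t_1=t_0+2$. For every bounded symmetric $G$, $\|P_{t_1}G\|_*\leqslant CN^{-1/2}\|G\|_\infty$.
\end{lem}

\begin{proof}
Assume that $|G|\leqslant1$. Let $\bx,\bx'\in\cK$ differ only at label $i$, and use the coupling with $S_0=\{i\}$. For $n\geqslant1$, set
\[
r_n=t_1-\frac1{n+1},\qquad\rho_n=\frac1{n(n+1)}.
\]
The intervals $(r_n-\rho_n,r_n]$ are disjoint. Let $\mathsf n$ be the index of the first one that contains no cluster event, so that $\mathsf n\leqslant K_{t_1}$. The event $\{\mathsf n=n\}$ belongs to $\cG_{r_n,\rho_n}\subset\mathcal F_{r_n}$ and is contained in $E_{r_n,\rho_n}$. With $G_n=P_{t_1-r_n}G$, the Markov property gives
\[
P_{t_1}G(\bx)-P_{t_1}G(\bx')=\sum_{n\geqslant1}\E\Big(\big(G_n(\bX_{r_n})-G_n(\bX'_{r_n})\big)\1_{\mathsf n=n}\Big).
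\]
The function $\nu_{S_{r_n}}G_n$ takes the same value at $\bX_{r_n}$ and at $\bX'_{r_n}$. We integrate out the cluster labels one at a time, using Lemma~\ref{lem:hide} with $B=A_{r_n}$. Since $\rho_n^{-p/2}\leqslant Cn^p$, we obtain
\[
|P_{t_1}G(\bx)-P_{t_1}G(\bx')|\leqslant\E\min\bigg(2,\ \frac{CK_{t_1}^{p+1}}{\sqrt{1+|A_{r_{\mathsf n}}|}}\bigg).
\]
By Lemmas~\ref{lem:size} and~\ref{lem:quiet} and a union bound, w.o.p.\ we have $\zeta>t_1$, $\mathsf n\leqslant N$ and $|A_{r_n}|\geqslant c_0N$ for all $n\leqslant N$. The moment bound of Lemma~\ref{lem:size} then gives $L(P_{t_1}G)\leqslant CN^{-1/2}$. The other term in $\|P_{t_1}G\|_*$ is at most $2N^{-2}$.
\end{proof}

The next lemma is the central step.

\begin{lem}\label{lem:contract}
Let $\bx,\bx'\in\cK$ be adjacent and $T\in[t_0+1,T_N]$. There exists $r\in[T,T+1]$ such that, for every bounded symmetric $G$,
\[
|P_rG(\bx)-P_rG(\bx')|\leqslant Ce^{-\gamma T}\Lip(G).
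\]
\end{lem}

\begin{proof}
Let $S_0=\{i\}$, where $i$ is the label at which $\bx$ and $\bx'$ differ. Take $\rho=N^{-3\delta}$ and $r$ as in \eqref{eq:r}, and assume that $\Lip(G)\leqslant1$. Write $S=S_r=\{k_1<\dots<k_n\}$ and $Y=(X_r^k)_{k\notin S}$. Define
\[
G_0=\int G(Y,\cdot)\,\dd\nu^{\otimes n},\qquad g(z)=\int G(Y,z,\cdot)\,\dd\nu^{\otimes(n-1)}-G_0 .
\]
Then $|g|\leqslant1$. The objects $n$, $G_0$ and $g$ are $\cO$-measurable and are the same for both systems.

We first show that the contributions of the cluster particles are additive. We have
\[
G-\nu_SG=\sum_{l=1}^n\Delta_l,\qquad\Delta_l=\nu_{\{k_{l+1},\dots,k_n\}}G-\nu_{\{k_l,\dots,k_n\}}G .
\]
The function $\Delta_l$ is bounded by $1$ and is symmetric in the coordinates outside $\{k_l,\dots,k_n\}$. Moreover, $\nu_{\{k_1,\dots,k_{l-1}\}}\Delta_l(\bX_r)=g(X_r^{k_l})$. Apply Lemma~\ref{lem:hide} to $\Delta_l$ successively for $k_1,\dots,k_{l-1}$. The remainder
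\[
\mathcal R=G(\bX_r)-G_0-\sum_{k\in S}g(X_r^k)
\]
then satisfies
\[
|\E(\mathcal R|\cG)|\leqslant Cn^2\rho^{-p/2}(1+|A_r|)^{-1/2}\qquad\text{on }E_{r,\rho}.
\]
In all cases $|\mathcal R|\leqslant2n\leqslant2N$, and w.o.p.\ $n\leqslant N^\delta$ and $|A_r|\geqslant c_0N$. With \eqref{eq:r}, this gives
\[
|\E\mathcal R|\leqslant CN^{(2+3p/2)\delta-1/2}+CN^{\delta}N^{-2\delta}\leqslant CN^{-\delta}.
\]

Next, since $n$ is $\cO$-measurable and at most $N^\delta$ w.o.p., Lemma~\ref{lem:tag} yields
\[
\big|P_rG(\bx)-\E G_0-\E\big(n\,R_rg(x_i)\big)\big|\leqslant CN^{-\delta}.
\]
The same holds with $\bx'$ and $x_i'$. We subtract and use \eqref{eq:lambda2} and Lemma~\ref{lem:size}:
\[
|P_rG(\bx)-P_rG(\bx')|\leqslant Ce^{-\lambda_2r}\,\E|S_r|+CN^{-\delta}\leqslant Ce^{-\gamma r}+CN^{-\delta}.
\]
Since $N^{-\delta}\leqslant e^{-\gamma T}$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:sym}
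For every bounded symmetric $G$ and every $t\geqslant1$,
\[
\osc(P_tG)\leqslant N\|G\|_*,\qquad\|P_tG\|_*\leqslant Ce^{-(\gamma-C/\ln N)t}\|G\|_* .
\]
\end{prop}

\begin{proof}
Two configurations of $\cK$ are joined inside $\cK$ by a path of at most $N$ steps between adjacent configurations: change first the coordinates for which $h$ increases, then the others. So the oscillation of $G$ on $\cK$ is at most $NL(G)$. Since $\bX_t\in\cK$ w.o.p., the first bound follows.

Let $\chi:\R\to[0,1]$ be a Lipschitz function equal to $0$ on $(-\infty,2\kappa]$ and to $1$ on $[3\kappa,\infty)$. Fix $\bx_*\in\cK$ and set
\[
\widetilde G(\bx)=\chi\big(\pi(\bx)(h^2)\big)\big(G(\bx)-G(\bx_*)\big).
\]
If the cutoff is nonzero at one of two adjacent configurations, then both belong to $\cK$, and the cutoff varies by at most $C/N$ between them. Together with Lemma~\ref{lem:bulk}, this gives
\begin{equation}\label{eq:ext}
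\Lip(\widetilde G)\leqslant CL(G),\qquad\osc(P_tG-P_t\widetilde G)\leqslant N^{-3}\osc G\quad(t\geqslant1).
\end{equation}

We claim that, for some constant $C_1\geqslant1$,
\begin{equation}\label{eq:step}
\|P_tG\|_*\leqslant C_1e^{-\gamma t}\|G\|_*,\qquad1\leqslant t\leqslant T_N.
\end{equation}
The term $N^{-2}\osc(P_tG)$ is at most $N^{-1}\|G\|_*\leqslant e^{-\gamma t}\|G\|_*$, so we only need to bound $L(P_tG)$. Let $\bx,\bx'\in\cK$ be adjacent. If $t\leqslant t_0+3$, the coupling gives
\[
|P_t\widetilde G(\bx)-P_t\widetilde G(\bx')|\leqslant\Lip(\widetilde G)\,\E|S_t|\leqslant CL(G),
\]
and \eqref{eq:step} follows from \eqref{eq:ext}. If $t>t_0+3$, take $r$ from Lemma~\ref{lem:contract} with $T=t-2$, and let $H=P_{t-r}G$. As $t-r\in[1,2]$, the previous case gives $\|H\|_*\leqslant C\|G\|_*$. Hence
\[
|P_rH(\bx)-P_rH(\bx')|\leqslant Ce^{-\gamma T}\Lip(\widetilde H)+N^{-3}\osc H\leqslant Ce^{-\gamma t}\|G\|_*,
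\]
which proves \eqref{eq:step}.

For general $t\geqslant1$, cut $[0,t]$ into $\lceil t/T_N\rceil$ intervals of equal length and iterate \eqref{eq:step}. This gives $\|P_tG\|_*\leqslant C_1^{1+t/T_N}e^{-\gamma t}\|G\|_*$, as required.
\end{proof}

Let $\Sigma F$ be the average of $F$ over all permutations of the coordinates. The operator $\Sigma$ is a projection that commutes with $P_t$. The non-symmetric part of a function is controlled by the following lemma, proved in Section~\ref{sec:labels}.

\begin{lem}\label{lem:labels}
For $N$ large enough, every bounded $F$ and every $t\geqslant0$,
\[
\|P_t(F-\Sigma F)\|_\infty\leqslant C\sqrt Ne^{-\gamma t}\|F\|_\infty .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $N_0$ so that, for $N\geqslant N_0$, the previous results apply and the rate $\gamma_N'=\gamma-C/\ln N$ of Proposition~\ref{prop:sym} is at least $\gamma/2$. Let $N\geqslant N_0$ and $|F|\leqslant1$. We may assume that $t\geqslant t_1+2$, since otherwise the bounds are trivial. Proposition~\ref{prop:sym} and Lemma~\ref{lem:smooth} give
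\[
\osc(P_t\Sigma F)\leqslant N\|P_{t-1}\Sigma F\|_*\leqslant CNe^{-\gamma_N't}\|P_{t_1}\Sigma F\|_*\leqslant C\sqrt Ne^{-\gamma_N't}.
\]
Together with Lemma~\ref{lem:labels}, this proves point 1.

If $F$ depends only on $k$ coordinates, then $\Lip(\Sigma F)\leqslant2k/N$, and so $\|\Sigma F\|_*\leqslant4k/N$. Proposition~\ref{prop:sym} gives $\osc(P_t\Sigma F)\leqslant Cke^{-\gamma_N't}$. For an exchangeable $\mu$ we have $\mu P_tF=\mu P_t\Sigma F$, and point 3 follows.

For each $N\geqslant2$, point 3 of Lemma~\ref{lem:bulk} is a Doeblin condition. It gives the existence and uniqueness of $\nu^N$, and uniqueness implies exchangeability. It also gives points 1 and 3, with a common positive rate, for the finitely many $N<N_0$. It remains to decrease $c$ and increase $C$ in the definition of $\gamma_N$.
\end{proof}

\subsection{Propagation of chaos and cutoff}

\begin{proof}[Proof of Proposition~\ref{prop:chaos}]
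We use the telescoping argument of \cite{DMG}. The difference $\pi_t(f)-\Phi_t(\pi_0)(f)$ is the sum, over consecutive points $s<s'$ of $\{0,1,\dots,\lfloor t\rfloor,t\}$, of
\[
I_s=\Phi_u(\pi_{s'})(\bar f),\qquad\text{where}\quad u=t-s',\quad\bar f=f-\Phi_{t-s}(\pi_s)(f).
\]
Let $\varphi=e^{\lambda_2u}Q_u\bar f$. Then $\pi_sQ_{s'-s}\varphi=0$, and Lemma~\ref{lem:killed} gives
\[
\|\varphi\|_\infty\leqslant C,\qquad|I_s|\leqslant e^{-\gamma u}\min\Big(C,\ \frac{|\pi_{s'}(\varphi)|}{\pi_{s'}(h)}\Big).
\]
Condition on the past at time $s$, and let $\bar\omega=\omega_{s'}/\omega_s$. By Lemma~\ref{lem:mart}, $|\bar\omega\pi_{s'}(\varphi)|$ has mean at most $C/\sqrt N$. By the same lemma, $\bar\omega\pi_{s'}(h)\geqslant\frac12e^{-\lambda_1}\pi_s(h)$, except with probability at most $C/(\sqrt N\pi_s(h))$. Thus
\[
\E|I_s|\leqslant Ce^{-\gamma(t-s)}\,\E\min\Big(1,\frac1{\sqrt N\,\pi_s(h)}\Big).
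\]
For $s\geqslant1$, the last expectation is at most $C/\sqrt N$ by Lemma~\ref{lem:bulk}. Summing over $s$ gives the first bound. The second follows by letting $t\to\infty$, using Theorem~\ref{thm:main} and \eqref{eq:cond}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
The upper bound follows from Theorem~\ref{thm:main}, because $\sqrt Ne^{-\gamma_Nt_{\rm mix}}$ is bounded.

For the lower bound, let $h_2$ be an eigenfunction associated with $\lambda_2$. It is bounded, and $\nu(h_2)=0$. Fix $z\in D$ with $h_2(z)>0$, and start from $\bx=(z,\dots,z)$. By \eqref{eq:surv},
\[
\Phi_t(\delta_z)(h_2)=\frac{e^{-\lambda_2t}h_2(z)}{Q_t1(z)}\geqslant2c_2e^{-\gamma t}
\]
for some $c_2>0$. Consider the set $\{\mathbf y:\pi(\mathbf y)(h_2)\geqslant c_2e^{-\gamma t}\}$. By Proposition~\ref{prop:chaos} and Markov's inequality, it has probability at least $1-Ce^{\gamma t}/\sqrt N$ under $\delta_\bx P_t$, and at most $Ce^{\gamma t}/\sqrt N$ under $\nu^N$. Hence $d_N(t)\geqslant1-Ce^{\gamma t}/\sqrt N$.
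\end{proof}

\section{Forgetting the labels}\label{sec:labels}

It remains to prove Lemma~\ref{lem:labels}. We reduce it to the study of one transposition, and we then show that a transposition is forgotten at a rate larger than $\gamma$. Permutations act on $D^N$ by permuting the coordinates. We write $\sigma_{ij}$ for the transposition of $i$ and $j$, and we say that $w$ is \emph{$(i,j)$-odd} if $w\circ\sigma_{ij}=-w$.

\begin{lem}\label{lem:bessel}
Let $\mu$ be a probability measure on $D^N$. Suppose that $|\mu(w)|\leqslant\alpha\sqrt{\mu(w^2)}$ for all $i\neq j$ and all bounded $(i,j)$-odd $w$. Then $|\mu(F-\Sigma F)|\leqslant6\alpha\sqrt N$ whenever $|F|\leqslant1$.
\end{lem}

\begin{proof}
Let $\sigma=\sigma_1\cdots\sigma_n$ be a product of $n\leqslant N/2$ disjoint transpositions. Let $\xi_1,\dots,\xi_n$ be independent Bernoulli variables with parameter $\theta$, and set $\sigma^\xi=\prod_l\sigma_l^{\xi_l}$. The derivative in $\theta$ of $\E F(\sigma^\xi\bx)$ is $\sum_lw_l(\bx)$, where
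\[
w_l(\bx)=\E\big(F(\sigma^\xi\bx)\,\big|\,\xi_l=1\big)-\E\big(F(\sigma^\xi\bx)\,\big|\,\xi_l=0\big)=\frac{\E\big(F(\sigma^\xi\bx)(\xi_l-\theta)\big)}{\theta(1-\theta)}.
\]
The first expression shows that $w_l\circ\sigma_l=-w_l$. The second and Bessel's inequality show that $\sum_lw_l^2\leqslant1/(\theta(1-\theta))$ pointwise. Hence $\sum_l|\mu(w_l)|\leqslant\alpha\sqrt{n/(\theta(1-\theta))}$. Integrating over $\theta\in(0,1)$, we get
\[
|\mu(F\circ\sigma)-\mu(F)|\leqslant4\alpha\sqrt{N/2}.
\]
Every permutation is a product of two involutions, so twice this bound holds for any permutation. We conclude by averaging.
\end{proof}

To hide a cluster particle with Lemma~\ref{lem:hide}, we need its label to be exchangeable with many others. The dynamics creates this symmetry in bounded time. For $\eta\in(0,1)$, a partition $(B_0,B_1,\dots,B_n)$ of $[N]$ is called \emph{$\eta$-admissible} if
\[
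|B_0|\leqslant\eta N,\qquad|B_l|\geqslant c_0\eta N/3\quad(1\leqslant l\leqslant n).
\]

\begin{lem}\label{lem:blocks}
Fix $\eta\in(0,1)$. There is a time $t_2$, independent of $N$, with the following property. For every initial configuration, on an enlarged probability space, there is a random partition which is $\eta$-admissible w.o.p., and given which the law of $\bX_{t_2}$ is invariant under permutations within each block $B_l$, $l\geqslant1$.
\end{lem}

\begin{proof}
We proceed in rounds of duration $r=t_0+1$. At the start of a round, let $B$ be the set of labels not yet assigned to a block. If $|B|\leqslant\eta N$, no block is created. Otherwise, reset the clock and use the notation of Section~\ref{sec:prelim} with $S_0=\emptyset$. Using additional independent uniform variables, mark each $k\in A_r\cap B$ with probability
\[
\frac12\,\frac{\dd\nu}{\dd\Phi_{t_0}(\delta_{X^k_{r-t_0}})}(X^k_r)\leqslant1 .
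\]
The marked labels form the new block.

By point 1 of Lemma~\ref{lem:hide}, given $\cG$, the marks are independent fair coins. Given $\cG$ and the marks, the marked particles are independent with law $\nu$, and independent of the other particles. So the conditional law of the configuration given the blocks is invariant under permutations of the new block. Invariance within the earlier blocks is preserved, because such permutations fix $B$ pointwise and commute with the dynamics and the marking rule.

By Lemma~\ref{lem:quiet}, the new block has at least $c_0|B|/3$ elements w.o.p. Take a number $n_0$ of rounds such that $(1-c_0/3)^{n_0}\leqslant\eta$, set $t_2=n_0(t_0+1)$, and let $B_0$ consist of the labels left unassigned.
\end{proof}

Given a partition and $i\neq j$, let $\Gamma$ be the group generated by the permutations of the sets $B_l\setminus\{i,j\}$, $l\geqslant1$. It commutes with $\sigma_{ij}$. We fix $\gamma_*\in(\gamma,\lambda_2)$.

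\begin{lem}\label{lem:swap}
There exist $T_*>0$ and $\eta\in(0,1)$ such that the following holds for $N$ large enough. For every $\eta$-admissible partition, all $i\neq j$, and every bounded $w$ that is $(i,j)$-odd and $\Gamma$-invariant,
\[
|P_{T_*}w|\leqslant e^{-\gamma_*T_*}\sqrt{P_{T_*}(w^2)}\qquad\text{on }D^N.
\]
\end{lem}

\begin{proof}
Fix $T\geqslant t_0+1$ and $\eta$, to be chosen below. We write $o(1)$ for terms that vanish as $N\to\infty$ at fixed $T$ and $\eta$, uniformly in everything else.

Let $\bx\in\cK$. Use the construction of Section~\ref{sec:cluster} with $\bx'=\bx$ and $S_0=\{i,j\}$, and take $\rho=N^{-3\delta}$ and $r\in[T,T+1]$ as in \eqref{eq:r}. Let $\Lambda$ be the law of $\bX_r$. Let $\Lambda_1$ be the law of the configuration obtained from $\bX_r$ by redrawing independently:
\begin{itemize}
\item the coordinates in $S_r\setminus\{i,j\}$ from $\nu$;
\item the coordinates $i$ and $j$ from $R_r(x_i,\cdot)$ and $R_r(x_j,\cdot)$.
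\end{itemize}
Define $\Lambda_0$ in the same way, but with both $i$ and $j$ drawn from $\bar\mu$. Then $\Lambda_0$ is invariant under $\sigma_{ij}$, and $|\Lambda_1-\Lambda_0|\leqslant Ce^{-\lambda_2T}\Lambda_0$ by \eqref{eq:lambda2}. The averages of these three laws over $\Gamma$ are denoted with a bar, and the last two properties also hold for $\bar\Lambda_0$ and $\bar\Lambda_1$.

We claim that
\begin{equation}\label{eq:LL}
\|\bar\Lambda-\bar\Lambda_1\|_{TV}\leqslant C_T\sqrt\eta+o(1).
\end{equation}
As long as $|S_t|\leqslant\eta^{-1/2}$, the death of an outside label is a joining with probability at most $\eta^{-1/2}/(N-1)$. By Lemma~\ref{lem:size}, the probability that $S_r\setminus\{i,j\}$ meets $B_0$ is thus at most
\[
\Pp(\zeta\leqslant r)+\Pp(|S_r|>\eta^{-1/2})+\frac{\eta^{-1/2}}{N-1}\,C(1+r)\,\eta N\leqslant C_T\sqrt\eta+o(1).
\]
Hence, except with probability $C_T\sqrt\eta+o(1)$, the following $\cG$-measurable conditions all hold: $S_r\setminus\{i,j\}$ avoids $B_0$, $E_{r,\rho}$ occurs, $|S_r|\leqslant N^\delta$, and $|A_r\cap B_l|\geqslant c_0|B_l|$ for all $l\geqslant1$.

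Let $F$ be $\Gamma$-invariant with $|F|\leqslant1$. Under these conditions, we apply Lemma~\ref{lem:hide} to each $k\in S_r\setminus\{i,j\}$ in turn, with $B=A_r\cap B_l$, where $B_l$ is the block of $k$. This replaces $F$ by $\nu_{S_r\setminus\{i,j\}}F$ at a total cost of at most $CN^\delta\rho^{-p/2}(\eta N)^{-1/2}=o(1)$. The resulting quantity is an $\cO$-measurable function of $(X^i_r,X^j_r)$. Point 2 of Lemma~\ref{lem:tag} now gives $|\Lambda(F)-\Lambda_1(F)|\leqslant C_T\sqrt\eta+o(1)$, which is \eqref{eq:LL}.

Let $\mathsf H(\mu,\mu')^2=\int(\sqrt{\dd\mu}-\sqrt{\dd\mu'})^2\leqslant\|\mu-\mu'\|_{TV}$ define the Hellinger distance. By the triangle inequality and the invariance of $\bar\Lambda_0$,
\[
\mathsf H(\bar\Lambda,\sigma_{ij}\bar\Lambda)\leqslant2\mathsf H(\bar\Lambda,\bar\Lambda_1)+2\mathsf H(\bar\Lambda_1,\bar\Lambda_0)\leqslant\alpha,\qquad\alpha:=C_T\eta^{1/4}+Ce^{-\lambda_2T}+o(1).
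\]
Let $w$ be as in the statement. Since $w^2$ is invariant under $\sigma_{ij}$, the Cauchy-Schwarz inequality gives
\[
|P_rw(\bx)|=\tfrac12\big|(\bar\Lambda-\sigma_{ij}\bar\Lambda)(w)\big|\leqslant\mathsf H(\bar\Lambda,\sigma_{ij}\bar\Lambda)\sqrt{\bar\Lambda(w^2)}\leqslant\alpha\sqrt{P_r(w^2)(\bx)}.
\]
The function $P_{T+1-r}w$ has the same symmetries as $w$. Applying the last bound to it and using Jensen's inequality, we get $|P_{T+1}w|\leqslant\alpha\sqrt{P_{T+1}(w^2)}$ on $\cK$. Off $\cK$, the same inequality holds with $1$ in place of $\alpha$. So, for every $\bx\in D^N$,
\[
|P_{T+2}w(\bx)|\leqslant\Big(\alpha+\sqrt{\Pp_\bx(\bX_1\notin\cK)}\Big)\sqrt{P_{T+2}(w^2)(\bx)}.
\]
Since $\gamma_*<\lambda_2$, we can choose first $T$ large, then $\eta$ small, then $N$ large, so that the prefactor is at most $e^{-\gamma_*(T+2)}$. We set $T_*=T+2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
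Take $T_*$ and $\eta$ from Lemma~\ref{lem:swap}, and $t_2$ from Lemma~\ref{lem:blocks}. Let $\mu_0$ be the law of $\bX_{t_2}$ conditioned on an admissible value of the partition, and let $\mu=\mu_0P_{nT_*}$ for an integer $n\geqslant0$.

Let $w$ be bounded and $(i,j)$-odd, and let $\bar w$ be its average over $\Gamma$. Since $\mu$ is $\Gamma$-invariant, $\mu(\bar w)=\mu(w)$ and $\mu(\bar w^2)\leqslant\mu(w^2)$. Iterating Lemma~\ref{lem:swap} gives $(P_{nT_*}\bar w)^2\leqslant e^{-2\gamma_*nT_*}P_{nT_*}(\bar w^2)$. Hence $\mu$ satisfies the hypothesis of Lemma~\ref{lem:bessel} with $\alpha=e^{-\gamma_*nT_*}$.

Now let
\[
\beta(t)=\sup_{|F|\leqslant1}\|P_t(F-\Sigma F)\|_\infty\leqslant2 .
\]
This function is non-increasing. Averaging over the partition, we have shown that, for every $\ell$,
\[
\beta(t)\leqslant C\sqrt Ne^{-\gamma_*t}+C_\ell N^{-\ell},\qquad t\geqslant0.
\]
Set $t_3=\ln N/(\gamma_*-\gamma)$ and $\ell=1+\gamma/(\gamma_*-\gamma)$. Then $\beta(t)\leqslant C\sqrt Ne^{-\gamma t}$ for $t\leqslant t_3$, and $\beta(t_3)\leqslant CN^{-1/2}e^{-\gamma t_3}\leqslant e^{-\gamma t_3}$ for $N$ large. Finally, $\beta(t+s)\leqslant\beta(t)\beta(s)$, because $\mathrm{Id}-\Sigma$ is a projection commuting with the semigroup. The bound $\beta(t)\leqslant C\sqrt Ne^{-\gamma t}$ therefore extends to all $t\geqslant0$.
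\end{proof}

\end{document}
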